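# The growth exponent 2/3 in the mean-field theory of a two-lane driven diffusive system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using comparison arguments and random walk estimates, we derive the coarsening law of the mean-field equations for two oppositely driven species on a two-lane ring of length $L$. For a small passing rate $\gamma$, Georgiev, Schmittmann and Zia found numerically that the jams grow with an exponent close to $2/3$, and conjectured a link to the Burgers equation. We prove that, from a random initial state, the average cluster length lies between two constant multiples of $\min\{(\gamma t)^{2/3},L\}$. The bounds hold for $1\ll\gamma t\le\min\{\gamma^{-2/5},L^{8/5}\}$, with constants independent of $\gamma$, $t$ and $L$. In the limit of slow passing, the mean-field growth exponent is therefore exactly $2/3$ and the dynamic exponent is $3/2$.

## 1. Introduction

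When a mixture separates into two phases, its domains typically grow as a power of time, and the exponent reveals how material moves between them [1]. For systems relaxing to equilibrium, the free energy is a powerful guide. It suggests the growth law and even yields rigorous upper bounds on the rate of coarsening [2]. Lower bounds are more delicate, since special initial states need not coarsen at all. A driven system has, in general, no free energy to start from. How, then, can its growth exponent be derived?

Driven lattice gases [3] are a natural setting for this question. In one of the simplest, two species move in opposite directions around a two-lane ring and pass each other at a small rate $\gamma$. Simulations show a single macroscopic jam in the steady state [4]. A related one-lane model [5] has an exact solution, in which the apparent phase separation is a finite-size effect [6], and the same is expected for two lanes [7]. The jam nevertheless forms remarkably fast: Mettetal, Schmittmann and Zia measured a growth exponent of at least $0.6$ [8].

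Georgiev, Schmittmann and Zia [9] then observed dynamic scaling, with growth exponent $2/3$, in Monte Carlo data at small $\gamma$. They also integrated the mean-field equations and obtained $0.63\pm0.01$, a value that rose with system size. Their analytic estimates, based on the stationary current through a cluster, gave only $1/3$ or $1/2$. They conjectured that the correct explanation lies in the Burgers equation, whose shocks separate as $t^{2/3}$ for white-noise initial data [10]. Merging clusters have since been studied numerically in two dimensions [11] and in related equations for pedestrian counterflow [12]. To our knowledge, the exponent has not been derived for either the lattice gas or its mean-field theory.

Here we derive it for the mean-field equations of [9] in the regime of slow passing. We make no further approximation, and we prove matching upper and lower bounds. The Burgers mechanism proposed in [9] is the guiding idea, with the clusters playing the role of the rarefaction fans between shocks. Section 2 states the result. Section 3 counts the places where large clusters can nucleate, and Section 4 proves that a cluster grows at each of them.

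## 2. The model and its properties

Each site of a periodic $L\times2$ lattice is empty or holds one positive or one negative particle. Positive particles hop to the right, and negative ones to the left, into empty sites at rate $1$. A facing pair exchanges places at rate $\gamma$, and lane changes are unbiased.

Let $p_x$ and $q_x$ be the densities of the two species in column $x$, and let $\phi_x=1-p_x-q_x$ be the density of holes. A dot denotes a derivative with respect to $\tau=\gamma t$. The mean-field equations, Eq. (3) of [9], read

$$
\begin{aligned}
\dot p_x&=a_{x-1}-a_x+p_{x-1}q_x-p_xq_{x+1}, & a_x&=p_x\phi_{x+1}/\gamma,\\
\dot q_x&=b_x-b_{x-1}+p_xq_{x+1}-p_{x-1}q_x, & b_x&=\phi_xq_{x+1}/\gamma .
\end{aligned}\tag{1}
$$

All three densities stay nonnegative, because each loss term is proportional to the density being lost. The equations are invariant under the charge-parity (CP) transformation $x\to1-x$, $p\leftrightarrow q$.

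As in [9], the initial densities are $0$ or $1$. We place $N=\bar\rho L$ particles, half of each sign, uniformly at random on the $L$ sites. A *cluster* is a maximal interval on which $\phi_x<\phi_{th}$. Let $l$ be the length of the cluster containing site $0$, with $l=0$ if there is none. The residence distribution is the law of $l$ given $l>0$, and its first moment is the average cluster length $l_c(t)$.

**Theorem.** *Fix $0<\bar\rho<1$ and $0<\phi_{th}<1-\bar\rho$. There are positive constants $c$, $C$, $T_0$ with the following property. If*

$$T_0\le\gamma t\le\min\{\gamma^{-2/5},L^{8/5}\}\tag{2}$$

*and $\Lambda=\min\{(\gamma t)^{2/3},L\}$, then*

$$P(l\ge c\Lambda)\ge c,\qquad P(l>k\Lambda)\le Ce^{-c\sqrt k}\quad(k\ge1),\tag{3}$$

*and*

$$c\,\Lambda\le l_c(t)\le C\Lambda .\tag{4}$$

Equation (4) follows from (3) after adjusting the constants. Likewise, the $j$th moment of the residence distribution is of order $\Lambda^j$. Since $\Lambda=L\min\{(\gamma t/L^{3/2})^{2/3},1\}$, the exponents in the scaling form $l_c=L^\alpha F(t/L^z)$ of [9] must be $\alpha=1$ and $z=3/2$. The values $\bar\rho=0.5$ and $\phi_{th}=0.3$ used there are allowed.

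For the proof, extend the ring periodically and label the bond $(x,x+1)$ by $x$. Define a height $h$, a hole count $n$ and a mass coordinate $y$ by

$$h_x-h_{x-1}=q_x-p_x,\qquad n_x-n_{x-1}=\phi_x,\qquad y_x=x-n_x .\tag{5}$$

They vanish at bond $0$ initially and evolve, consistently with (1), as

$$\dot h_x=a_x+b_x+2p_xq_{x+1},\qquad \dot n_x=-\dot y_x=a_x-b_x .\tag{6}$$

For summable weights $w_x$, we also have

$$\frac{d}{d\tau}\sum_x w_x\phi_x=\sum_x\big(\dot w_x+\gamma^{-1}\mathcal Lw_x\big)\phi_x,\qquad
\mathcal Lw_x=q_{x+1}(w_{x+1}-w_x)+p_{x-1}(w_{x-1}-w_x).\tag{7}$$

These equations suggest a simple picture. Where there are no holes, (6) is a lattice version of the Burgers equation $\dot h=(1-h'^2)/2$. By (7), holes drift rapidly towards larger $h$. A deep minimum of $h$ should therefore open into a hole-free parabola $x^2/2\tau$. The parabola spreads until its height matches the initial fluctuations, of order $\sqrt x$, which gives $x\sim\tau^{2/3}$.

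This picture is not a proof, because the holes are not passive. A hole density of order $\gamma$ changes $\dot h$ by order one, while the competition between minima is decided by differences of order $\tau^{-2/3}$. Most of our work goes into controlling this feedback.

## 3. Statistics of the initial state

We use small constants $\varepsilon\le1/240$ and $\eta<\min\{\phi_{th},1/2\}$. After these we choose large constants $A$, $K$ and $T_0$, in that order. Let $T=\gamma t$ be the final time, and put $\ell=\lfloor\min\{T^{2/3},N/4\}\rfloor$ and $v=\varepsilon\ell/T$. Then $\ell$ is of order $\Lambda$, and (2) implies

$$\gamma\le T^{-5/2},\qquad T^{-0.39}\le v\le\varepsilon\ell^{-1/2}.\tag{8}$$

Let $f(j)=j^{2/5}+5vj$ for $j\le\ell$, and $f(j)=-vj/2$ for $j>\ell$. We call bond $0$ a *seed* if the initial state satisfies:

- (S1) $h_x=|x|$ for $|x|\le K$;
- (S2) $h_x\ge f(|y_x|)$ for $|x|\ge K$;
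- (S3) $|n_x|\le T|y_x|$ for all $x$.

Seeds at other bonds are defined by translation. Condition (S1) describes $K$ positive particles facing $K$ negative ones. A seed is strictly lower than every other bond within distance $\ell$, so distinct seeds are more than $\ell$ apart.

Section 4 proves the following deterministic statement: *if bond $0$ is a seed, then at $\tau=T$*

$$\phi_x<\phi_{th}\ \text{ for }|x|\le\varepsilon\ell,\qquad |n_0|\le1 .\tag{9}$$

In this section we count the seeds and deduce the theorem from (9).

By Stirling's formula, the initial law on half of the ring has a bounded density with respect to the product measure with the same mean densities. Hoeffding's maximal inequality [13] and periodicity then give

$$P\Big(\max_{|x|\le k}\big(|h_x|+|y_x-\bar\rho x|\big)\ge u\Big)\le Ce^{-cu^2/k}.\tag{10}$$

We first show that

$$P(\text{bond }0\text{ is a seed})\ge c/\ell .\tag{11}$$

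The particle positions are independent of the sequence of signs. With probability at least $c$, the $2K$ central sites are occupied and (S3) holds. Indeed, once these sites are occupied, (S3) is automatic for $|x|\le T$. By (10) on dyadic scales, it fails further out with probability at most $Ce^{-cT}$.

Let $S_j$ be the height after $j$ particles to the right of bond $0$. This sequence and its counterpart on the left are independent simple random walks of $N/2$ steps, conditioned to end at the same point. By periodicity, it suffices that both satisfy

$$\mathcal E=\{S_K=K,\ \ S_j\ge f(j)\text{ for }K\le j\le N/2\}.$$

We estimate $P(\mathcal E)$ for an unconditioned walk by a standard argument for slowly rising boundaries (compare [14]). By reflection, a walk starting at height $i\ge1$ stays positive for $k$ steps with probability of order $\min\{1,i/\sqrt k\}$. Given $S_K=K$, the walk thus stays positive until time $2\ell$ with probability at least $c_1K/\sqrt\ell$.

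It cannot fall below $f$ before time $3K/2$. For $3K/2\le k\le\ell$, the probability that it stays positive until $2\ell$ but falls below $f$ during $[k,\min\{2k,\ell\}]$ is at most

$$C_1\,\frac K{\sqrt k}\,\frac{k^{2/5}+vk}{\sqrt\ell},$$

by the strong Markov property. Here $c_1$ and $C_1$ are absolute constants. The sum over dyadic $k$ is of order $(K^{-1/10}+\varepsilon)K/\sqrt\ell$. It is less than $c_1K/(2\sqrt\ell)$ for large $K$ and small $\varepsilon$.

If $\ell=\lfloor N/4\rfloor$, then $N/2\le2\ell+1$ and nothing more is needed. Otherwise $v^2\ell\ge\varepsilon^2/2$. The supermartingale $\exp(-vS_j-v^2j/2)$ then shows that a violation after time $2\ell$ has conditional probability at most $e^{-\varepsilon^2/2}<1$. In both cases $P(\mathcal E)\ge c/\sqrt\ell$.

It remains to match the endpoints. By optional stopping, the expectation of $S_\ell$ restricted to positive paths is at most $1$, and these paths have probability at most $C/\sqrt\ell$. Hence $\langle|S_{N/2}|\,\mathbf 1_{\mathcal E}\rangle\le C\sqrt{N/\ell}$. So $|S_{N/2}|\le C\sqrt N$ with conditional probability at least $1/2$ given $\mathcal E$, and the Cauchy–Schwarz inequality yields

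$$\sum_iP(\mathcal E,\ S_{N/2}=i)^2\ge\frac c{\ell\sqrt N}.$$

The endpoints of two free walks agree with probability at most $C/\sqrt N$. Dividing by this proves (11). When $\ell=\lfloor T^{2/3}\rfloor$, the same argument, without the matching, gives (11) for the product measure on the infinite line.

Next, we show that for $\ell=\lfloor T^{2/3}\rfloor$ and $M\le L/2$,

$$P(M\text{ given consecutive bonds contain no seed})\le Ce^{-c\sqrt{M/\ell}} .\tag{12}$$

We may assume that $M/\ell$ is large. Put $r=\sqrt{M\ell}$, and call a bond a *local seed* if it satisfies (S1)–(S3) for $|x|\le r$. Choose of order $\sqrt{M/\ell}$ blocks of $\ell$ bonds whose $r$-neighbourhoods are disjoint and lie in the given interval. Under the product measure, these blocks contain local seeds independently. Each does so with probability at least $c$, by (11) and the spacing of seeds. On the ring, the probability of finding none is therefore at most $Ce^{-c\sqrt{M/\ell}}$.

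Now apply (10) on dyadic scales, with the origin at one end of a block. Except with probability $Ce^{-cv^2r}$,

$$|h_x|+|y_x-\bar\rho x|\le\tfrac1{20}v\bar\rho\max\{r,|x|\}\quad\text{for all }x .$$

Seen from any bond of the block, this implies $|y_x|\ge\bar\rho|x|/2>\ell$ and $h_x\ge-v|y_x|/2$ for $|x|>r$. Every local seed in the block is then a seed. Since $v^2r\ge c\sqrt{M/\ell}$, summing over the blocks proves (12).

The theorem now follows. By (11) and the spacing of seeds, there is a seed within distance $\varepsilon\ell$ of the origin with probability at least $c$. Then (9) gives $l\ge\varepsilon\ell$, which is the first bound in (3).

The second bound is trivial if $\ell=\lfloor N/4\rfloor$, because $l\le L$. Otherwise, suppose that $l>6M$ with $\ell\le M\le L/6$. The cluster covers $3M$ sites on one side of the origin. Apart from an event bounded by (12), the first and last thirds of this range both contain a seed. By (9), the amount of holes between these two seeds has changed by at most $2$. So some subinterval of length at least $M$ had an initial hole fraction below $\phi_{th}+2/M$. As $\phi_{th}<1-\bar\rho$, (10) bounds the probability of this by $CM^2e^{-cM}$. This proves (3).

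## 4. The growth of a seed

We now prove (9). Throughout, bond $0$ is a seed, $0\le\tau\le T$, and $c,C$ are absolute constants. Derivatives of maxima and minima are taken almost everywhere. We treat the right side of the seed; the left side follows by CP symmetry.

Introduce

$$
\begin{gathered}
s=\tau+(20A)^{5/2},\qquad X=As^{3/5}+vs,\qquad\lambda=\dot X,\\
D=X^2/s,\qquad m=\tfrac25A^2s^{1/5},\qquad R=\sqrt{\tau+10^4}.
\end{gathered}\tag{13}
$$

The interval $[-X,X]$ is the *core* that we shall keep almost free of holes, and $m$ measures the height of the barrier protecting it. For large $A$, $m$ exceeds any fixed multiple of $\log s$. By (8), $X\le2vT$, and we have

$$\dot\lambda<0,\qquad\max\Big\{\frac2R,\frac{3X}{5s}\Big\}\le\lambda\le\frac Xs\le\frac1{10},\qquad R^2\le s\le2T,\qquad AR\le X\le\frac\ell{120}.\tag{14}$$

To check $\lambda\ge2/R$, note that $\lambda>0.02$ while $\tau\le s/2$, and $R\ge\sqrt{s/2}$ afterwards.

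Let $\Phi=n_{X+2}-n_{-X-2}$ be the amount of holes in and next to the core, with $n$ interpolated linearly. Our goal is

$$\Phi(\tau)+\gamma^{-1}\int_0^\tau s\,\Phi\,d\tau'\le\eta .\tag{15}$$

This implies (9), since $X(T)\ge\varepsilon\ell$ and $|\dot n_0|\le\Phi/\gamma$.

The reference profile is the Burgers fan

$$V(x,\tau)=\frac{\tau+1}2+\frac{x^2}{2(\tau+1)}\quad(|x|\le\tau+1),\qquad V=|x|\quad\text{otherwise}.$$

It satisfies $V\ge|x|$, $\dot V=(1-V'^2)/2$ and $0\le V''\le1/(\tau+1)$. Also, $V'\ge x/s$ on $[0,X]$.

Define a reference level $\Gamma$ by $\Gamma(0)=X(0)+m(0)$ and $\dot\Gamma=(1+\lambda^2)/2$. Then

$$V(X,\tau)+m\le\Gamma\le\tau/2+23D\le s .\tag{16}$$

For the first inequality, the derivative of $\Gamma-V(X,\tau)$ is $(V'-\lambda)^2/2\ge(X/s-\lambda)^2/2=\dot m$. For the second, use $\dot D\ge X^2/(5s^2)\ge\lambda^2/5$, together with $X(0)\le20D(0)$ and $m(0)\le\frac25D(0)$.

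### Step 1. The core stays low

We claim that for $|x|<X$,

$$h_x\le U(x,\tau):=V+W+2\log(\tau+1)+\gamma^{-1}\!\int_0^\tau\!\Phi,\qquad W=-20\log(1-x^2/X^2).\tag{17}$$

This holds initially. Consider a bond at which $h-U$ is maximal, say with $x\ge0$. If $x\ge1$, then $W'(x-1)\le h_x-h_{x-1}\le1$. It follows that $X-x\ge9$, which is also true for $x=0$.

On $[x-1,x+1]$ we therefore have $W''\le60/(X-x)^2$. This is at most $W'(x)^2/2$ if $x\ge X/2$, and at most $1/(\tau+1)$ otherwise. The supremum $\chi$ of $U''$ on this interval thus obeys $\chi\le2$ and $\chi\le W'^2/2+2/(\tau+1)$.

Maximality gives $2p_x\le1+\chi/2-U'$ and $2q_{x+1}\le1+\chi/2+U'$. Hence

$$\dot h_x\le\frac\Phi\gamma+\frac{1-U'^2}2+\chi\le\frac\Phi\gamma+\frac{1-V'^2}2-V'W'+\frac2{\tau+1}\le\dot U,$$

because $\dot W=-(x\lambda/X)W'$ and $V'\ge x\lambda/X$. The maximum of $h-U$ cannot increase, which proves (17).

### Step 2. Distant bonds stay high

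Consider any function $Q_x=h_x-\zeta(n_x)-F(y_x)$ such that

$$8\gamma\le\zeta'\le1,\qquad|F'|\le1/4,\qquad1-\zeta'+F'\ge2\gamma$$

for all arguments. Let $g_-$ and $g_+$ be the mean slopes of $F$ on $[y_{x-1},y_x]$ and $[y_x,y_{x+1}]$. Then, whatever the hole density,

$$Q_{x-1}\ge Q_x\ \Rightarrow\ 2q_x\le1+g_-,\qquad\quad Q_{x+1}\ge Q_x\ \Rightarrow\ \dot Q_x\ge(1-q_x)(1+g_+).\tag{18}$$

The first implication follows from $\zeta'\le1+g_-$ and the identity

$$Q_x-Q_{x-1}=2q_x-(1+g_-)(1-\phi_x)-[\zeta(n_x)-\zeta(n_{x-1})].$$

For the second, the same identity gives $2q_{x+1}\ge(1+g_+)(1-\phi_{x+1})+8\gamma\phi_{x+1}$. Thus $q_{x+1}\ge4\gamma$ and $2(q_{x+1}+\phi_{x+1})\ge1+g_+$. By (6),

$$
\begin{aligned}
\dot Q_x&=(1-\zeta'+F')a_x+(1+\zeta'-F')b_x+2p_xq_{x+1}\\
&\ge2p_x(\phi_{x+1}+q_{x+1})+\frac{\phi_xq_{x+1}}{2\gamma}\ \ge\ (p_x+\phi_x)(1+g_+),
\end{aligned}
$$

as claimed.

Now freeze $X$, $s$ and $D$ at their values at some chosen time. Put $\kappa=2X/s\le1/5$, and take

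$$Q_x=h_x-8\gamma n_x+\sqrt{1+\kappa^2(y_x-30X)^2}.$$

Since $\kappa\gg\gamma$, periodicity ensures that the minimum over $x$ is attained. Here $|g_\pm|\le\kappa$ and $|g_+-g_-|\le\kappa^2$. By (18), the minimum rises at a rate of at least $(1-g_-)(1+g_+)/2\ge1/2-\kappa^2$.

Initially $Q\ge30\kappa X=60D$, provided that $h-8\gamma n\ge\kappa\min\{y,60X-y\}$. By (S3) and (8), $8\gamma|n|\le v|y|/2$. We check the required inequality range by range.

- For $y\le0$, it follows from $h\ge-v|y|/2$.
- For $0\le y\le K$, it follows from $h=y$.
- For $K\le y\le60X$, it suffices that $\kappa y\le y^{2/5}+4vy$. This is clear if $As^{-2/5}\le v$. Otherwise $y\le120As^{3/5}$, so $2As^{-2/5}y\le2A(120A)^{2/3}y^{1/3}\le y^{2/5}$ for large $K$.
- For $60X\le y\le\ell$, the left side is positive and the right side is not.
- For $y>\ell$, the left side is at least $-vy$ and the right side is at most $-vy$.

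At the chosen time, therefore, $Q\ge\tau/2+56D$. As that time was arbitrary,

$$h_x-8\gamma n_x\ge\tau/2+56D-2\qquad\text{whenever }|y_x-30X|\le2 .\tag{19}$$

### Step 3. A condition on the slope

To expel holes, the profile must rise steadily from the core to a high level. The slope $q-p$ is awkward to control, because its evolution involves gradients of $\phi/\gamma$. We use instead

$$\sigma_x=2q_x-1-2\tilde n_{x-1}=1-2p_x-2\tilde n_x,\qquad\tilde n_x=n_x-n_0 .\tag{20}$$

These gradients cancel in its equation of motion. From (1) and (6),

$$\dot\sigma_x=\frac{2\phi_x}\gamma(q_{x+1}-p_{x-1})+2(p_xq_{x+1}-p_{x-1}q_x)+2\dot n_0 .\tag{21}$$

On a rising profile, the large first term has the favourable sign.

Errors will be measured by $\Theta=\gamma\sum_{|x|\le\ell}(a_x+b_x)$ and $\Delta=\Phi/\gamma+\Theta$. With a large absolute constant $C_0$, fixed before $\eta$, put

$$\delta=\frac{C_0}{R^2}\int_0^\tau R^2\Delta,\qquad E=\log s+C_0\int_0^\tau\Delta .$$

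Choose a smooth $\zeta$ with $\zeta(n)=n$ for $n\le2$, $8\gamma\le\zeta'\le1$ and $\zeta(n)\le3+8\gamma n$. Define

$$\mu(x)=\frac1R-\frac{200}{x+R}-\delta\quad(x>-R),\qquad G_x=h_x-\zeta(n_x)-\lambda(y_x-X)-\Gamma+E .$$

By (16) and (19),

$$G_x\ge4D-6>0\qquad\text{whenever }|y_x-30X|\le2 .\tag{22}$$

Call a site $x>-R$ *bad* if $\sigma_x<\mu(x)$. Our condition says that the profile is high from the first bad site onwards:

$$\max\{\sigma_{x'}-\mu(x'),\,G_x\}\ge0\qquad\text{for all }-R<x'\le x\text{ with }y_x\le30X .\tag{23}$$

We prove (15), (23) and the CP image of (23) together, by continuity in time. They hold at $\tau=0$ if $K>30X(0)+3$. In that case $\Phi=0$, $\sigma_x=-1>\mu(x)$ for $-100<x\le0$, and $\sigma_x=1$ for $1\le x\le K$.

Only finitely many pairs occur in (23). Pairs entering or leaving its range satisfy it strictly, by (22) and because $\mu\to-\infty$ at $-R$. All three conditions are therefore preserved under limits in time. We assume that they hold on $[0,\tau_1]$ with $\tau_1<T$, and must show that they hold a little longer.

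We first collect their consequences on $[0,\tau_1]$. From (15), (17) and $|h_x-h_{x-1}|\le1$,

$$h_x\le V(X,\tau)+C\log s\quad(|x|\le X+6),\qquad\int_0^\tau(a_x+b_x)\le s+2|x|\quad(\text{all }x).\tag{24}$$

The second bound uses $a_x+b_x\le\dot h_x$ and $h_0\le s$. It gives $\int\Theta\le C\gamma\ell T\le CT^{-5/6}$. For small $\eta$ and large $T_0$, we conclude that

$$\delta\le\frac1{8R},\qquad E\le2\log s .$$

In particular, $-200/R\le\mu(x)\le\lambda/2$ for $x\ge0$, and $\mu(x)\ge1/(2R)$ for $x\ge800R$.

Let $x_*$ be the first site that is bad or has $y_x>30X$. By (22) and (23),

$$G_x\ge0\qquad\text{if }x\ge x_*\text{ and }y_x\le30X+2 .\tag{25}$$

At $x=\lceil X\rceil$ we have $|n_x|\le\eta$, so (16) and (24) give $G_x\le-m+C\log s$. Since $G$ increases by at most $1$ per bond, (25) forces $x_*>X+6$. Then $\sigma_{x_*-1}>0$, so $\tilde n_{x_*-1}<1/2$ by (20). It follows that

$$n_{x_*}\le2,\qquad X\le y_{x_*}\le30X+1,\qquad X+6<x_*\le\min\{\ell,4s\}.\tag{26}$$

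Equation (20) also gives

$$2q_x-1\ge\frac1{2R},\qquad1-2p_x\ge\frac1{2R}\qquad(800R\le x<x_*).\tag{27}$$

Finally, $\phi_x\le2\gamma b_x$ whenever $q_{x+1}\ge1/2$. Summing this outside the core yields

$$|\tilde n_{x-1}|,\ |\tilde n_x|\le\Phi+2\Theta\le2\Delta\qquad(-R<x<x_*),\tag{28}$$

where for $x=x_*-1$ we require $q_{x_*}\ge1/2$.

### Step 4. The slope condition persists

Take a pair $x'\le x$ with equality in (23) at time $\tau_1$. It suffices to show that one of the two entries vanishes and has a strictly positive time derivative.

Suppose first that $x\ge x_*$. Then $x_*$ is bad, and (25) gives $G_x=0\le G_{x+1}$. We claim that $2q_x\le1+\lambda+4\Delta$. If $x>x_*$, then $G_{x-1}\ge0$, and the claim follows from (18) with $F(y)=\lambda y$. If $x=x_*$, then either $q_x<1/2$, or the claim follows from $\sigma_x<\mu(x)$, (20) and (28).

Apply the second part of (18), and add the explicit time dependence of $G$. This gives

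$$\dot G_x\ge\frac{1-\lambda^2}2-3\Delta-\dot\lambda\,(y_x-X)+\lambda^2-\dot\Gamma+\dot E\ge\frac1s>0,$$

since $\dot\lambda<0$, $y_x\ge X$ and $C_0\ge3$.

Suppose next that $x<x_*$, and write $i=x'$. Then $\sigma_i=\mu(i)$ and $G_x\le0$. The quantity $\xi=i+R$ is at least $100$. This is clear for $i\ge0$, and follows from $\sigma_i\ge-1$ for $i<0$. In particular, $\sigma_{i-1}\ge\mu(i-1)$. We also have

$$2q_{i+1}\ge1+\mu(i+1)-4\Delta .$$

If $i+1<x_*$, this follows from (20) and (28). If $i+1=x_*$, then $x=i$ and $G_{i+1}\ge0\ge G_i$. Since $\zeta(n)=n$ here by (26), we get

$$2q_{i+1}-1\ge\lambda(1-\phi_{i+1})\ge\lambda q_{i+1}.$$

Hence $q_{i+1}\ge1/2$ and $2q_{i+1}-1\ge\lambda/2\ge\mu(i+1)$. In both cases (28) holds at $i$.

We can now bound the right side of (21). Its first term is at least $-2\Delta$ for $i\le X+1$. For larger $i$ it is nonnegative, because $q_{i+1}\ge1/2\ge p_{i-1}$. Its last term is at least $-2\Delta$. Up to an error $C\Delta$, the middle term is at least

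$$\frac{[1-\mu(i)][1+\mu(i+1)]-[1+\mu(i)][1-\mu(i-1)]}2=\frac{200}{\xi^2-1}\Big(\frac{199}\xi-\frac1R+\delta\Big).$$

Moreover, $\dot\mu(i)=-1/(2R^3)+100/(R\xi^2)+\delta/R^2-C_0\Delta$. Therefore

$$\dot\sigma_i-\dot\mu(i)\ge\frac1{R^3}\Big[\frac{200R^2}{\xi^2}\Big(\frac{199R}\xi-2\Big)+\frac12\Big]-\frac\delta{R^2}+(C_0-C)\Delta .$$

The first term in the square bracket is negative only if $R/\xi<2/199$, and then it exceeds $-1/4$. With $\delta\le1/(8R)$ and $C_0\ge C$, the right side is positive. Thus (23) persists beyond $\tau_1$.

### Step 5. The holes stay out

It remains to show that (15) holds strictly on $[0,\tau_1]$. Call the sites $1\le x\le x_*-2$ *inner*. We construct two nonincreasing weights, each with $\dot w\le Cw$, whose minimum satisfies

$$\mathcal Lw_x\le-\frac c{Rs}\,w_x\qquad\text{at inner sites.}\tag{29}$$

In terms of $\omega_x=w_x-w_{x+1}$, we have $-\mathcal Lw_x=q_{x+1}\omega_x-p_{x-1}\omega_{x-1}$.

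The first weight accounts for the escape of holes from the core. There is an absolute constant $B$ such that, at inner sites,

$$2p_{x-1}\le e^{B/R},\qquad2q_{x+1}\ge e^{-B/R}.$$

The first bound follows from $\sigma\ge\mu$. So does the second, unless both $R$ and $x$ are below $400$. In that case $\tau<400^2$, and integrating $\dot q_{x+1}\ge-(1+\Phi/\gamma)q_{x+1}$ gives $q_{x+1}\ge e^{-\tau-\eta}$.

Set $\omega^{(1)}_0=0$ and, for $x\ge1$,

$$\omega^{(1)}_x=\frac{e^{-3B(801-x/R)_+}}{10s},\qquad w^{(1)}_x=\max\Big\{\frac12,\ 1-\sum_{0\le i<x}\omega^{(1)}_i\Big\},$$

with $w^{(1)}_0=1$. The cutoff at $1/2$ is inactive for $x\le4s$. For inner $x\le801R$,

$$-\mathcal Lw^{(1)}_x\ge\tfrac12\big(e^{-B/R}-e^{-2B/R}\big)\omega^{(1)}_x .$$

For the other inner sites, (27) gives $-\mathcal Lw^{(1)}_x\ge\omega^{(1)}_x/(2R)$. Since $\omega^{(1)}_x\ge c/s$, this weight satisfies (29). The bound $|\dot\omega^{(1)}|\le C\omega^{(1)}$ gives $\dot w^{(1)}\le Cw^{(1)}$.

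The second weight accounts for the barrier that holes must descend to reach the core. Put

$$H_x=\Big(\max\Big\{x-5s,\ \max_{0\le i\le x}(h_i-n_i)\Big\}-\Gamma+\frac m2\Big)_+,\qquad\omega^{(2)}_x=e^{-H_{x+1}/2},\qquad w^{(2)}_x=\sum_{i\ge x}\omega^{(2)}_i .$$

By (6), $h_i-n_i$ never decreases in time. Hence $\dot H_x\ge-6$ and $\dot w^{(2)}\le3w^{(2)}$. By (16) and (24), $H_x=0$ for $x\le X+6$, so $w^{(2)}_x\ge1$ for $x\le X+5$.

At an inner site beyond $X+5$, let $u=2q_{x+1}-1$, which lies in $[1/(2R),1]$. This is the increment of $h-n$, and the term $x-5s$ is inactive. So $H_{x+1}-H_x\le u$, and (27) gives

$$-\mathcal Lw^{(2)}_x\ge\tfrac12\big[(1+u)e^{-u/2}-1\big]\omega^{(2)}_{x-1}\ge\frac{\omega^{(2)}_{x-1}}{20R}.$$

Also $w^{(2)}_x\le Cs\,\omega^{(2)}_{x-1}$, because $H_i$ is nondecreasing, $i-6s\le H_i\le i$ and $x\le4s$. Thus $w^{(2)}$ satisfies (29) at these sites.

Take $w=\min\{w^{(1)},w^{(2)}\}$ for $x\ge1$, and use the CP image of this construction for $x\le0$. The two halves match, with $w_0=w_1=1$. Wherever $w_x=w^{(j)}_x$, we have $\mathcal Lw_x\le\mathcal Lw^{(j)}_x$, so (29) holds. Moreover, $w\ge1/2$ at all sites contributing to $\Phi$, and these are inner sites or their CP counterparts.

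Beyond the inner sites the weight is tiny. Equations (25) and (26) give $H_{x_*}\ge m/2-E\ge m/3$. As $H$ changes by at most $1$ per site,

$$w_x\le Cs\,e^{-m/12-(x-6s)_+/4}\qquad(x\ge x_*-2).\tag{30}$$

Now apply (7) to $Y=s^3\sum_xw_x\phi_x$. Since $\gamma Rs\le\gamma s^{3/2}\le C/T$, the term (29) dominates the time derivatives of the weights. The inner sites on both sides therefore contribute at most $-cs^{3/2}\Phi/\gamma$ to $\dot Y$.

A site $x\ge x_*-1$ contributes at most $Cs^3w_{x-1}(1+a_{x-1})$. By (24) and (30), these terms add up to at most $Cs^6e^{-m/12}$ over any time interval of length at most one. The same bound holds on the left. It also holds for $Y(0)$, since there are initially no holes at inner sites.

Integrating in time and using $\Phi\le2Y$, we obtain

$$\Phi+\gamma^{-1}\int_0^\tau s\,\Phi\,d\tau'\le C\sum_{j\ge1}j^6\exp\big(-A^2j^{1/5}/30\big).$$

For large $A$, the right side is below $\eta/2$. Hence (15) also persists beyond $\tau_1$. It therefore holds up to $T$, which proves (9) and the theorem. ∎

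## 5. Conclusions

We have derived the coarsening law of the mean-field theory for two-lane counterflow with slow passing. The minima of the initial height that dominate a length $\ell$ have a density of order $1/\ell$. A positive fraction of them develop, in a time of order $\ell^{3/2}/\gamma$, into clusters of length of order $\ell$ that holes can hardly cross. These clusters give the lower bound in (4). They also confine the holes between them, which gives the upper bound. Randomness in the initial state is essential: periodic data remain periodic under (1) and cannot coarsen beyond their period.

It is instructive to compare this with descriptions based on the zero-range process [7, 15], in which each cluster carries the stationary current for its length. Applied to (1), that reasoning predicts $l_c\sim t^{1/3}$ [9], which the theorem rules out in the range (2). The fan picture suggests why. In the mean-field theory, a cluster of length $l$ needs a diffusive time $l^2/\gamma$ to reach its stationary profile, but its age is only of order $l^{3/2}/\gamma$. The holes behave more like particles that collect at the extrema of an evolving surface [16], although here they also act back on it.

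The result has limits. We have proved two-sided bounds, not convergence to a scaling function. Our constants are far from optimal, so the theorem describes the limit of small $\gamma$ and does not reach the value $\gamma=0.1$ simulated in [9]. The upper limits in (2) come from our estimates and are not meant to locate a physical crossover. The limit $t\to\infty$ at fixed $\gamma$ remains open, as does a proof for the stochastic two-lane lattice gas.

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[3] S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

[4] G. Korniss, B. Schmittmann and R. K. P. Zia, Europhys. Lett. **45**, 431 (1999).

[5] P. F. Arndt, T. Heinzel and V. Rittenberg, J. Stat. Phys. **97**, 1 (1999).

[6] N. Rajewsky, T. Sasamoto and E. R. Speer, Physica A **279**, 123 (2000).

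[7] Y. Kafri, E. Levine, D. Mukamel, G. M. Schütz and J. Török, Phys. Rev. Lett. **89**, 035702 (2002); Y. Kafri, E. Levine, D. Mukamel and J. Török, arXiv:cond-mat/0206145.

[8] J. T. Mettetal, B. Schmittmann and R. K. P. Zia, arXiv:cond-mat/0110301.

[9] I. T. Georgiev, B. Schmittmann and R. K. P. Zia, *Cluster growth and dynamic scaling in a two-lane driven diffusive system*, arXiv:cond-mat/0602595.

[10] J. M. Burgers, *The Nonlinear Diffusion Equation* (Reidel, 1974); P. Groeneboom, Probab. Theory Relat. Fields **81**, 79 (1989); M. Avellaneda and W. E, Commun. Math. Phys. **172**, 13 (1995).

[11] D. A. Adams, B. Schmittmann and R. K. P. Zia, arXiv:0704.3452.

[12] C. Appert-Rolland, P. Degond and S. Motsch, arXiv:1105.0203; A. Chertock, A. Kurganov, A. Polizzi and I. Timofeyev, arXiv:1209.5947.

[13] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[14] R. Pemantle and Y. Peres, Ann. Probab. **23**, 105 (1995).

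[15] C. Godrèche, J. Phys. A **36**, 6313 (2003); S. Grosskinsky, G. M. Schütz and H. Spohn, J. Stat. Phys. **113**, 389 (2003).

[16] D. Das and M. Barma, Phys. Rev. Lett. **85**, 1602 (2000); A. Nagar, S. N. Majumdar and M. Barma, arXiv:cond-mat/0510395.
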